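# A Short Proof of the Cramér–Rao Bounds for Steerable Feature Detectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steerable filters are a standard means of measuring the orientation of a pattern in a noisy image. Püspöki, Amini, Fageot, Ward, and Unser determined the Cramér–Rao lower bound (CRLB) for this task under isotropic self-similar Gaussian noise, first for distinct circular harmonics and then for steerable wavelets. We give a short, self-contained proof of their theorems. Once the filters are normed by their response to the noise, the Fisher information is given by the norm of one linear form, and each formula follows by evaluating that norm in a convenient basis. The only likelihood involved is that of independent real normal variables. The CRLBs are obtained without inverting a covariance matrix, and the two-sided wavelet estimate without diagonalizing one. As a complement, we correct the range of validity of the associated asymptotic criterion.

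## I. Introduction

The orientation of a junction or a ridge is often as informative as its position, notably in microscopy. Steerable filters are suited to measuring it, because finitely many measurements determine their response at every angle. One then wants to know how much angular precision these measurements can support.

Püspöki *et al.* [1] answered this question for a known pattern in a Gaussian background with a power-law spectrum. Their central result is a closed form of the CRLB for distinct harmonics (Theorem 2). It rests on a general expression for the Fisher information (Theorem 1) and is extended to wavelets (Theorem 3).

In this paper, we deduce all three theorems, independently of one another, from a single observation: the Fisher information is the best ratio of squared angular sensitivity to noise variance among the available filters. We keep the theorem numbers of [1] and restore two normalizing factors missing from its printed statements. These numbers and corrections refer to the arXiv version, which we have not compared with the journal text.

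### A. State of the Art

Steerable filters go back to Freeman and Adelson [2], and the wavelets considered here belong to the framework of Unser and Chenouard [3].

The only earlier derivation of the three theorems that we know is that of [1]. It starts from the Slepian–Bangs formula for complex Gaussian vectors [4], which is quoted and which presupposes circular symmetry. It then inverts the covariance matrix. For wavelets, the measurements are reordered into tridiagonal Toeplitz blocks, whose spectral decomposition is quoted. A separate lemma controls the eigenvalues, and the two-sided estimate comes last.

Our route removes the complex likelihood and the inversion. The two-sided estimate comes directly from the Cauchy–Schwarz inequality, and the lemma is replaced by the expansion of a square. For the exact wavelet formula we use the same sine vectors as [1], since they appear in its statement.

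The principle that we exploit is classical. Hilbert spaces built on the noise covariance were developed for inference by Parzen [5]. The geometry of the Gaussian CRLB is described by Scharf and McWhorter [6], and its projection form for linear measurements by Pakrooh *et al.* [7]. Stein, Mezghani, and Nossek [8] use the sensitivity-to-variance ratio as a bound on the Fisher information. Fageot *et al.* [9] maximize a similar ratio, without the angular derivative, to design steerable detectors. Our contribution is to use this principle to shorten the proofs of [1].

### B. Roadmap

Section II sets up the model and proves the identity on which everything rests (Proposition 1). Section III treats distinct harmonics and Section IV treats wavelets. The three theorems are deduced in Appendices A–C. The asymptotic criterion, in Section IV-C and Appendix D, is not needed for them.

## II. The Estimation Problem in Brief

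### A. Notations

We write $\langle f,g\rangle=\int_{\mathbb R^2}fg$, without conjugation. The Fourier transform is $\hat f(\boldsymbol\omega)=\int f(\boldsymbol x)\mathrm e^{-\mathrm j\boldsymbol x\cdot\boldsymbol\omega}\,\mathrm d\boldsymbol x$, and $(\omega,\varphi)$ are the polar coordinates of $\boldsymbol\omega$. We set $f_\theta=f(\mathbf R_\theta\,\cdot)$, where $\mathbf R_\theta$ is the rotation by $\theta$.

A filter has *harmonic* $n$ if $\hat f=\hat h(\omega)\mathrm e^{\mathrm jn\varphi}$, or equivalently if $f_\theta=\mathrm e^{\mathrm jn\theta}f$ for all $\theta$. Its conjugate then has harmonic $-n$.

Let $L$ be a linear form on a finite-dimensional inner-product space $U$. For every orthogonal basis $(\zeta_k)$, the Cauchy–Schwarz inequality in coordinates gives

$$
\|L\|_U^2:=\max_{f\in U\setminus\{0\}}\frac{|L(f)|^2}{\|f\|^2}=\sum_k\frac{|L(\zeta_k)|^2}{\|\zeta_k\|^2}.\tag{1}
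$$

In particular, this quantity is additive over orthogonal sums of spaces.

### B. Image Model and Measurements

The image is

$$
I=J(\mathbf R_{-\theta^*}\,\cdot)+S,\tag{2}
$$

where $J\in L_2(\mathbb R^2)$ is a known real pattern and $\theta^*$ is the unknown angle. The background satisfies $(-\Delta)^{\gamma/2}S=W$, with $\gamma\ge0$ and $W$ a white noise of variance $\sigma_0^2$. This means that $S$ is the real centered Gaussian field with covariance

$$
(f,g)_S:=\mathbb E\big[\langle S,f\rangle\overline{\langle S,g\rangle}\big]=\frac{\sigma_0^2}{(2\pi)^2}\int_0^\infty\!\!\int_0^{2\pi}\omega^{1-2\gamma}\,\hat f\,\overline{\hat g}\;\mathrm d\varphi\,\mathrm d\omega.\tag{3}
$$

We use (3) as the inner product on filters, so *orthogonal* always means orthogonal for $(\cdot,\cdot)_S$. It is real on real filters. Its norm $\|\cdot\|_S$ is preserved by rotations and by conjugation.

We observe $q_\alpha=\langle I,\xi_\alpha\rangle$ for finitely many filters $\xi_\alpha\in L_2(\mathbb R^2)$, with $\hat\xi_\alpha=\hat h_\alpha(\omega)\mathrm e^{\mathrm jn_\alpha\varphi}$ and $0<\|\xi_\alpha\|_S<\infty$. We set $u_\alpha=\langle J,\xi_\alpha\rangle$. Conjugating a filter only conjugates its measurement, so we take $n_\alpha\ge0$ without loss of generality. Integrating over $\varphi$ in (3) gives

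$$
(\xi_\alpha,\xi_\beta)_S=\delta[n_\alpha-n_\beta]\,\frac{\sigma_0^2}{2\pi}\int_0^\infty\omega^{1-2\gamma}\,\hat h_\alpha(\omega)\overline{\hat h_\beta(\omega)}\,\mathrm d\omega.\tag{4}
$$

The Fisher information $\mathrm{FI}(\theta^*)$ is the variance of the derivative at $\theta^*$ of the log-likelihood of $\boldsymbol q=(q_\alpha)$. The CRLB is $1/\mathrm{FI}(\theta^*)$.

### C. The Fisher Information as a Norm

For a finite combination $f$ of harmonic filters, we define the *angular sensitivity*

$$
L(f)=\frac{\mathrm d}{\mathrm d\theta}\langle J,f_\theta\rangle\Big|_{\theta=0}.\tag{5}
$$

This form is linear, and $L(f)=\mathrm jn\langle J,f\rangle$ when $f$ has harmonic $n$.

**Proposition 1.** *Let $U$ be the complex span of the $\xi_\alpha$. For every $\theta^*$,*

$$
\mathrm{FI}(\theta^*)=2\,\|L\|_U^2.\tag{6}
$$

*Proof.* The space $V=U+\overline U$ is rotation-invariant and is spanned by the real and imaginary parts of the $\xi_\alpha$. It therefore has an orthonormal basis $(g_k)$ of real filters. Fix $\theta^*$. The rotated filters $(g_k)_{-\theta^*}$ form another such basis.

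Since $I$ is real, observing $\boldsymbol q$ is equivalent to observing the real numbers $x_k=\langle I,(g_k)_{-\theta^*}\rangle$. When the angle is $\theta$, these are independent normal variables with unit variance and means $m_k(\theta)=\langle J,(g_k)_{\theta-\theta^*}\rangle$. Up to a constant, the log-likelihood is $-\frac12\sum_k(x_k-m_k(\theta))^2$. Its derivative at $\theta^*$ is $\sum_kL(g_k)(x_k-m_k(\theta^*))$, whose variance is

$$
\sum_kL(g_k)^2=\|L\|_V^2.
$$

Now split $V$ orthogonally into its parts of positive, zero, and negative harmonics. The form $L$ vanishes on the zero part. Conjugation exchanges the other two parts and preserves $|L|$ and $\|\cdot\|_S$, so they contribute equally to $\|L\|_V^2$. As $U$ is the positive part plus a subspace of the zero part, $\|L\|_V^2=2\|L\|_U^2$. ∎

Thus the information does not depend on $\theta^*$, and it cannot decrease when filters are added. For an infinite family of filters, we understand it as the supremum over finite subfamilies.

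### D. The Law of the Measurements

In the coordinates given by the $\xi_\alpha$, Proposition 1 takes the following form.

**Theorem 1.** *The vector $\boldsymbol q$ is Gaussian, with mean $\boldsymbol\mu(\theta^*)=(\mathrm e^{\mathrm jn_\alpha\theta^*}u_\alpha)_\alpha$ and with covariance matrix $\mathbf C$ given by (4). Whenever $\mathbf C$ is invertible,*

$$
\mathrm{FI}(\theta^*)=2\,\boldsymbol\mu'(\theta^*)^{\mathrm H}\,\mathbf C^{-1}\boldsymbol\mu'(\theta^*).\tag{7}
$$

Appendix A contains the proof. The factor $\sigma_0^2/2\pi$ of (4) is absent from the statement in [1], but it is the one that Theorems 2 and 3 of [1] use. Some convention such as $n_\alpha\ge0$ is necessary, since (7) would count a filter and its conjugate as two measurements. The same reduction is made in [1] before the formula is applied.

## III. Cramér–Rao Lower Bound with Distinct Harmonics

Suppose that there is one filter $\xi_n$ for each harmonic $n$ in a set $H\subset\mathbb Z$, with the convention $\xi_{-n}=\overline{\xi_n}$ of [1]. The radial profile $\hat h_n$ may depend on $n$. Let $H_+=\{|n|:n\in H\}\setminus\{0\}$.

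**Theorem 2.** *For these measurements,*

$$
\mathrm{CRLB}=\frac{\sigma_0^2}{4\pi}\left(\sum_{n\in H_+}\frac{n^2|u_n|^2}{\int_0^\infty\omega^{1-2\gamma}|\hat h_n(\omega)|^2\,\mathrm d\omega}\right)^{-1}.\tag{8}
$$

This is the case of Proposition 1 in which the given filters are already orthogonal (see Appendix B). Each harmonic contributes its own term to the information. The best $N$ harmonics are therefore those with the largest terms in (8), which for a common profile are those with the largest $n|u_n|$.

## IV. Cramér–Rao Lower Bound with Wavelets

### A. Steerable Wavelets and Their Correlations

Let $\hat h$ be a nonzero, real, square-integrable profile that vanishes outside $(\pi/4,\pi]$. The wavelets and their rescaled versions are

$$
\hat\xi_{n,i}(\omega,\varphi)=2^i\hat h(2^i\omega)\mathrm e^{\mathrm jn\varphi},\qquad\psi_{n,i}=2^{-i\gamma}\xi_{n,i}.
$$

Since $\overline{\xi_{n,i}}=(-1)^n\xi_{-n,i}$ and the zero harmonic contributes nothing to (6), it suffices to consider measurements with $n\ge1$. Following [1], we set

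$$
\begin{aligned}
b_z&=\frac1{2\pi}\int_0^\infty\omega^{1+z}\hat h(\omega)^2\,\mathrm d\omega,&\qquad B&=\sigma_0^2\,b_{-2\gamma},\\
d_z&=\frac1{2\pi}\int_0^\infty\omega^{1+z}\hat h(\omega)\hat h(2\omega)\,\mathrm d\omega,& D&=\sigma_0^2\,2^{1-\gamma}d_{-2\gamma}.
\end{aligned}\tag{9}
$$

**Proposition 2.** *We have*

$$
(\psi_{n,i},\psi_{m,k})_S=\begin{cases}B,&m=n,\ k=i,\\ D,&m=n,\ |k-i|=1,\\ 0,&\text{otherwise,}\end{cases}\tag{10}
$$

*and*

$$
B\pm2D=\frac{\sigma_0^2}{2\pi}\int_{\pi/4}^{\pi/2}\omega^{1-2\gamma}\big(\hat h(\omega)\pm2^{1-\gamma}\hat h(2\omega)\big)^2\,\mathrm d\omega.\tag{11}
$$

*Proof.* For (10), take $k\ge i$ and substitute $s=2^i\omega$ in (4). The supports are disjoint when $k\ge i+2$. For (11), expand the square and substitute $s=2\omega$ in the term containing $\hat h(2\omega)^2$. ∎

Hence $B\ge2|D|$. Equality holds exactly when, for one choice of sign, $\hat h(\omega)=\pm2^{1-\gamma}\hat h(2\omega)$ almost everywhere on $(\pi/4,\pi/2]$. This replaces [1, Lemma 1] and identifies the profiles for which its strict inequality fails. The next theorem covers these profiles too.

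### B. The Bound for Multiple Scales

Let $\Lambda$ be any finite set of measured pairs $(n,i)$ with $n\ge1$, and put

$$
Q=\sum_{(n,i)\in\Lambda}n^2\,4^{-i\gamma}|u_{n,i}|^2.\tag{12}
$$

To state the exact formula, we split $\Lambda$ into maximal *runs* of consecutive scales, $(n_r,i_r),\dots,(n_r,i_r+l_r-1)$.

**Theorem 3.** *If $Q>0$, then*

$$
\frac{B-2|D|}{2Q}\le\mathrm{CRLB}\le\frac{B+2|D|}{2Q}.\tag{13}
$$

*In all cases, the Fisher information is*

$$
\mathrm{FI}=2\sum_rn_r^2\,\frac{2}{l_r+1}\sum_{t=1}^{l_r}\frac{\Big|\sum_{e=1}^{l_r}2^{-(i_r+e-1)\gamma}\,u_{n_r,i_r+e-1}\,\sin\frac{et\pi}{l_r+1}\Big|^2}{B+2D\cos\frac{t\pi}{l_r+1}}.\tag{14}
$$

We prove this in Appendix C. The factor $2/(l_r+1)$ is missing from the formula printed in [1]. The case $D=0$ shows that it is required, since (14) must then reduce to the value $2Q/B$ imposed by (13).

### C. Asymptotic Behavior

We now use all scales and harmonics, so that $Q$ is an infinite series. Consider three properties:

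- **(a)** The CRLB does not vanish, that is, $\mathrm{FI}<\infty$.
- **(b)** $Q<\infty$.
- **(c)** $(-\Delta)^{\gamma/2}\partial_\theta J\in L_2(\mathbb R^2)$.

We say that $J$ has a *wavelet expansion* if $J=\sum v_{n,i}\xi_{n,i}$ with $v\in\ell_2(\mathbb Z^2)$. We also set

$$
\kappa=(2^{1+\gamma}+2^{1-\gamma})\,|d_0|/b_0.
$$

**Proposition 3.**

1. *The implications (c) ⇒ (a) ⇒ (b) always hold. If $B>2|D|$, then (b) ⇒ (a).*
2. *If $\kappa<1$ and $J$ has a wavelet expansion, then (a), (b), and (c) are equivalent.*
3. *Suppose that $\kappa\ge1$ and that $\hat h(\omega)$ and $\hat h(2\omega)$ are linearly independent on $(\pi/4,\pi/2]$. Then some real $J$ with a wavelet expansion satisfies (a) and (b) but not (c).*

The proof occupies Appendix D. In [1, Proposition 4], the equivalence is asserted whenever $\kappa\ne1$. Part 3 shows that the excluded value is in fact a threshold. For the Meyer profile, for instance, the equivalence with (c) fails for all sufficiently large $\gamma$.

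## V. Conclusion

We have expressed the angular information of a steerable filterbank through the norm of its angular sensitivity. A real basis identifies this norm with the Fisher information, the harmonic basis gives the conventional bound, and a sine basis across scales gives the exact wavelet formula. The two-sided wavelet estimate needs only the Cauchy–Schwarz inequality.

## Appendix

### A. Proof of Theorem 1

By (2), $q_\alpha=\mathrm e^{\mathrm jn_\alpha\theta^*}u_\alpha+\langle S,\xi_\alpha\rangle$, which gives the stated mean and covariance. Write $f\in U$ as $f=\sum_\alpha\overline{c_\alpha}\,\mathrm e^{\mathrm jn_\alpha\theta^*}\xi_\alpha$. Then $L(f)=\boldsymbol c^{\mathrm H}\boldsymbol\mu'$. Also $\|f\|_S^2=\boldsymbol c^{\mathrm H}\mathbf C\boldsymbol c$, because (4) couples only equal harmonics. By Cauchy–Schwarz, the maximum of $|\boldsymbol c^{\mathrm H}\boldsymbol\mu'|^2/\boldsymbol c^{\mathrm H}\mathbf C\boldsymbol c$ is $\boldsymbol\mu'^{\mathrm H}\mathbf C^{-1}\boldsymbol\mu'$. Thus (6) is (7). ∎

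### B. Proof of Theorem 2

The filters $\xi_n$ are orthogonal by (4), and $L(\xi_n)=\mathrm jnu_n$. By (1) and (6),

$$
\mathrm{FI}=2\sum_{n\in H_+}\frac{n^2|u_n|^2}{\|\xi_n\|_S^2}.
$$

Inserting the value of $\|\xi_n\|_S^2$ from (4) gives (8). ∎

### C. Proof of Theorem 3

*The estimate.* Let $f=\sum c_{n,i}\psi_{n,i}$, with $c_{n,i}=0$ outside $\Lambda$. By (10),

$$
\|f\|_S^2=B\|\boldsymbol c\|_2^2+2D\,\mathrm{Re}\sum c_{n,i}\overline{c_{n,i+1}},
$$

which lies between $(B-2|D|)\|\boldsymbol c\|_2^2$ and $(B+2|D|)\|\boldsymbol c\|_2^2$. Moreover,

$$
|L(f)|^2=\Big|\sum c_{n,i}\,n\,2^{-i\gamma}u_{n,i}\Big|^2\le Q\,\|\boldsymbol c\|_2^2,
$$

with equality for some $\boldsymbol c\ne\boldsymbol0$. By (6), the CRLB is half the minimum of $\|f\|_S^2/|L(f)|^2$ over $L(f)\neq0$, so (13) follows.

*The exact formula.* Different runs are orthogonal by (10). Let $\psi_1,\dots,\psi_l$ be the filters of one run, and set

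$$
\tau_t=\frac{t\pi}{l+1},\qquad\zeta_t=\sum_{e=1}^l\sin(e\tau_t)\,\psi_e,\qquad t=1,\dots,l.
$$

Since $\sin(e\tau_t)$ vanishes at $e=0$ and $e=l+1$, we have for $1\le e\le l$ that

$$
\begin{aligned}
(\zeta_t,\psi_e)_S&=B\sin(e\tau_t)+D\sin((e-1)\tau_t)+D\sin((e+1)\tau_t)\\
&=(B+2D\cos\tau_t)\sin(e\tau_t).
\end{aligned}
$$

Discrete Fourier orthogonality on $2l+2$ points gives $\sum_{e=1}^l\sin(e\tau_t)\sin(e\tau_s)=\frac{l+1}2\delta[t-s]$. Hence

$$
(\zeta_t,\zeta_s)_S=\frac{l+1}2\,(B+2D\cos\tau_t)\,\delta[t-s].
$$

The diagonal values are positive, since $B+2D\cos\tau_t\ge B(1-|\cos\tau_t|)>0$. The $\zeta_t$ of all the runs thus form an orthogonal basis of $U$. As $L(\zeta_t)=\mathrm jn_r\langle J,\zeta_t\rangle$ in run $r$, equations (1) and (6) give (14). ∎

### D. Proof of Proposition 3

Write $\hat J=\sum_n\hat J_n(\omega)\mathrm e^{\mathrm jn\varphi}$. By Parseval's relation, (c) means that

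$$
M:=\frac1{2\pi}\sum_nn^2\int_0^\infty\omega^{1+2\gamma}|\hat J_n(\omega)|^2\,\mathrm d\omega<\infty.
$$

*Part 1.* For $f\in U$ with $\hat f=\sum_n\hat f_n(\omega)\mathrm e^{\mathrm jn\varphi}$, Parseval's relation and Cauchy–Schwarz give

$$
|L(f)|^2=\Big|\frac1{2\pi}\sum_nn\int_0^\infty\overline{\hat J_n}\,\hat f_n\,\omega\,\mathrm d\omega\Big|^2\le\frac M{\sigma_0^2}\|f\|_S^2.
$$

This bound is independent of $\Lambda$, so (6) shows that (c) ⇒ (a). The other two implications follow from (13) as $\Lambda$ grows.

*Part 2.* It remains to prove (b) ⇒ (c). Taking $\gamma=0$ and $\sigma_0=1$ in (10) gives the $L_2$ inner products of the wavelets. Since $J$ is real, we obtain

$$
\overline u=b_0(v+Kv),\qquad(Kv)_{n,i}=\frac{2d_0}{b_0}(v_{n,i-1}+v_{n,i+1}).\tag{15}
$$

Let $N(v)^2=\sum_{n,i\in\mathbb Z}n^24^{-i\gamma}|v_{n,i}|^2$, so that $N(u)^2=2Q$. A unit shift in $i$ multiplies $N$ by $2^{\pm\gamma}$, whence $N(Kv)\le\kappa N(v)$.

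On $\ell_2$, the norm of $K$ is at most $4|d_0|/b_0\le\kappa<1$. Therefore $v=b_0^{-1}\sum_{p\ge0}(-K)^p\overline u$ in $\ell_2$, and hence entrywise. The triangle inequality and Fatou's lemma yield

$$
N(v)\le\frac{N(u)}{b_0(1-\kappa)}<\infty.
$$

At most two scales overlap at each frequency, so $M\le2b_{2\gamma}N(v)^2<\infty$.

*Part 3.* The condition $\kappa\ge1$ forces $d_0\ne0$. By (11) and linear independence, $B>2|D|$. The same identity at $\gamma=0$ gives $b_0>4|d_0|$. The equation

$$
b_0+2d_0(\rho+\rho^{-1})=0
$$

thus has a real root with $0<|\rho|<1$. The condition $\kappa\ge1$ reads $|\rho|+|\rho|^{-1}\le2^\gamma+2^{-\gamma}$, so $2^\gamma|\rho|\ge1$.

We use the classical geometric inverse of a symmetric three-tap filter and take

$$
J=2\,\mathrm{Re}\sum_{i\in\mathbb Z}\rho^{|i|}\xi_{1,i}.
$$

This pattern is real and has a wavelet expansion. By (15), every $u_{n,i}$ with $n\ge1$ vanishes except $u_{1,0}$. Hence (b) holds, and (a) follows from Part 1.

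On the other hand, for $k\ge1$ and $s\in(\pi/4,\pi/2]$,

$$
\hat J_1(2^ks)=(\rho/2)^k\big(\hat h(s)+2\rho^{-1}\hat h(2s)\big).
$$

The last factor is a nonzero function by linear independence. The octave $2^k(\pi/4,\pi/2]$ therefore contributes a fixed positive multiple of $(2^\gamma|\rho|)^{2k}\ge1$ to $M$. Summing over $k$ gives $M=\infty$, so (c) fails. ∎

## References

[1] Z. Püspöki, A. Amini, J. Fageot, J. P. Ward, and M. Unser, "Angular accuracy of steerable feature detectors," arXiv:1710.03631, 2017. Journal version: *SIAM J. Imaging Sci.*, vol. 12, no. 1, pp. 344–371, 2019.

[2] W. T. Freeman and E. H. Adelson, "The design and use of steerable filters," *IEEE Trans. Pattern Anal. Mach. Intell.*, vol. 13, no. 9, pp. 891–906, 1991.

[3] M. Unser and N. Chenouard, "A unifying parametric framework for 2D steerable wavelet transforms," *SIAM J. Imaging Sci.*, vol. 6, no. 1, pp. 102–135, 2013.

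[4] P. Stoica and R. Moses, *Spectral Analysis of Signals*. Prentice Hall, 2005, Appendix B.

[5] E. Parzen, "An approach to time series analysis," *Ann. Math. Statist.*, vol. 32, no. 4, pp. 951–989, 1961.

[6] L. L. Scharf and L. T. McWhorter, "Geometry of the Cramér-Rao bound," *Signal Process.*, vol. 31, no. 3, pp. 301–311, 1993.

[7] P. Pakrooh, A. Pezeshki, L. L. Scharf, D. Cochran, and S. D. Howard, "Analysis of Fisher information and the Cramér-Rao bound for nonlinear parameter estimation after compressed sensing," arXiv:1504.01081, 2015.

[8] M. Stein, A. Mezghani, and J. A. Nossek, "A lower bound for the Fisher information measure," arXiv:1306.2607, 2013.

[9] J. Fageot, V. Uhlmann, Z. Püspöki, B. Beck, M. Unser, and A. Depeursinge, "Principled design and implementation of steerable detectors," arXiv:1811.00863, 2018.
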